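\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\nS}{\nabla_{\Sigma}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Mart}{\mathcal{M}}
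\newcommand{\NN}{\mathcal{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Mean curvature flow with coloured noise]{Ecker--Huisken estimates for mean curvature flow with coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean curvature flow of periodic graphs in any dimension, driven by a Stratonovich noise that is white in time and has an arbitrary smooth covariance in space. The noise may act in the normal direction or have the amplitude of thermal fluctuations, and it need not be small. We prove that Lipschitz graphs never develop vertical tangents. For normal noise we also prove a stochastic version of the Ecker--Huisken estimate, which bounds the gradient at positive times in terms of the height alone. Together with maximal regularity and a blow-up criterion in the critical space $W^{1,\infty}$, these estimates yield a unique global solution which is smooth in space at all positive times. For normal noise the initial graph only has to be continuous.
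\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the motion by mean curvature of a graph over the torus $\T^d=\R^d/\mathbb{Z}^d$ under a random force that varies in space:
\begin{equation}\label{eq:MCF}
\left\{
\begin{aligned}
\dd u&=Q\,\div\Big(\frac{\nabla u}{Q}\Big)\,\dd t+Q^{\vartheta}\sum_{n\geq 1}\phi_n(x)\circ \dd w^n_t,
\qquad Q=\sqrt{1+|\nabla u|^2},\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
The unknown $u$ is the height of the graph, the $w^n$ are independent Brownian motions, $\circ$ is the Stratonovich product, and $\vartheta\in[0,1]$. For $\vartheta=1$ the normal velocity of the graph is its mean curvature plus $\sum_n\phi_n\dot w^n$. The case $\vartheta=\frac12$ is the coloured version of a normal force which is white with respect to the surface measure $Q\,\dd x$. Such thermal forces go back to Kawasaki and Ohta \cite{KO}. For $\vartheta=0$ the noise is additive.

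Without noise, Ecker and Huisken \cite{EH89,EH91} showed that a graph remains a smooth graph for all times, and that its gradient at positive times is controlled by its height. It is natural to ask whether this survives a random force.

For $d=1$ global solutions were obtained by Es-Sarhir and von Renesse \cite{EvR}, and by Dareiotis and Gess \cite{DaGe}, who allow normal noise that depends on $x$. In higher dimensions, Hofmanov\'a, R\"oger and von Renesse \cite{HRvR} ($d=2$) and Dabrock, Hofmanov\'a and R\"oger \cite{DHR} (any $d$) constructed global martingale solutions for normal noise which is \emph{constant in space}. The viscosity theory of Lions and Souganidis \cite{LS} gives continuous solutions in that case. For closed hypersurfaces and space-dependent noise, Xu and Zhou \cite{XZ} recently proved well-posedness locally in time. Thermal fluctuations in higher dimensions are also the subject of the recent preprint \cite{WZ}. To our knowledge it has remained open whether \eqref{eq:MCF} has global classical solutions when $d\geq2$ and the noise depends on $x$. We show that it does, in every dimension and for every noise intensity.

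\subsection{Scaling and criticality}
If $u$ solves \eqref{eq:MCF} on $\R^d$, then $\lambda^{-1/2}u(\lambda t,\lambda^{1/2}x)$ solves the same equation with coefficients $\phi_n(\lambda^{1/2}\cdot)$ and Brownian motions $\lambda^{-1/2}w^n_{\lambda t}$. The size of $\nabla u$ is unchanged. Hence $W^{1,\infty}$ is a \emph{critical} space, and $C(\T^d)$ is supercritical. The size of $\phi$ is unchanged as well, so the noise is as strong as the curvature on every scale.

Transport noise plays the same role in the Navier--Stokes equations, and we follow the strategy that Agresti and Veraar \cite{AVNS} developed there. The noise is treated as part of the leading linear operator. Maximal $L^p$-regularity for this operator and weights in time give instantaneous regularization. A blow-up criterion in a critical norm then turns one a priori bound into global existence for rough data. Here the turbulent Stokes system of \cite{AVNS} is replaced by a system for the curl-free field $\nabla u$.

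The main difficulty is the a priori bound. If $\phi$ is constant, horizontal translates of solutions are solutions and the Lipschitz constant cannot increase \cite{DHR}. If $\phi$ depends on $x$, this maximum principle is false: even a horizontal plane is bent at once. Moreover, the parabolicity constant $Q^{-2}$ degenerates where the graph is steep, and the It\^o correction of the area contains a term which is quadratic in the curvature and has no sign.

\subsection{Overview of the main results}
We prove the following.
\begin{enumerate}[(a)]
\item\label{it:a} A blow-up criterion in the critical space $W^{1,\infty}$ (Theorem \ref{t:local}).
\item\label{it:b} A global gradient bound for Lipschitz data (Theorem \ref{t:gradient}(1)).
\item\label{it:c} For normal noise, a gradient bound which depends only on the height (Theorem \ref{t:gradient}(2)).
\item\label{it:d} Global existence, uniqueness and smoothness (Theorem \ref{t:global}).
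\end{enumerate}

\eqref{it:a}: The criterion is at the critical endpoint, so we need a modulus of continuity for $\nabla u$. The H\"older estimates of Agresti, Sauerbrey and Veraar \cite{ASV} require a smooth transport coefficient, whereas ours is a function of $\nabla u$. Appendix \ref{s:app} contains a self-contained proof of the auxiliary estimate that we use instead.

\eqref{it:b}--\eqref{it:c}: These are the main contributions. Energies depending on the gradient were used for constant noise in \cite{DHR}. We work with $\int G^k\,\dd S$, where $\dd S$ is the surface measure and $G$ is $Q$ or a weighted version of it. The curvature drift dissipates $k$ times the square of the second fundamental form. We show that the It\^o correction produces this square with a factor \emph{independent of $k$}. Thus large $k$ beats any noise intensity. We then iterate in $k$ on the random surface by means of the Michael--Simon inequality \cite{MS}. Iterations with this inequality are classical for deterministic flows \cite{Hu}, and we close ours with Lenglart's inequality as Dareiotis and Gerencs\'er do in \cite{DG15}. The Gaussian weight in \eqref{it:c} is modelled on \cite{EH91}. It is compatible with normal noise because such a noise moves steep parts of the graph almost horizontally. The form $\exp(C\,\mathrm{height}^2/t)$ of the bound is the deterministic one, cf.\ \cite{CM}.

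\eqref{it:d}: Uniqueness holds among all solutions that are Lipschitz and have square integrable second derivatives for $t>0$. This is where maximal regularity is needed.

\subsection{Notation}
We fix a filtered probability space $(\Omega,\mathscr{A},(\F_t)_{t\geq0},\P)$ satisfying the usual conditions and carrying the $w^n$. Function spaces are over $\T^d$ unless stated otherwise, and $\|\cdot\|_p$ is the $L^p$-norm. We write $\langle y\rangle=\sqrt{1+|y|^2}$ and $A:\nabla y=\sum_{i,j}A^{ij}\partial_iy_j$. Suprema over the empty set are zero.

A change of measure with a bounded $\F_s$-measurable density does not affect the increments of $w^n$ after time $s$. We may therefore impose conditions at time $s$ by conditioning on an event in $\F_s$, and we do so freely.

The letter $\Mart$ stands for a continuous local martingale that starts at zero and may change from line to line. We use Lenglart's inequality with its sharp constant (see \cite{GS}). If $Y,U\geq0$ are continuous and adapted, $U$ is non-decreasing, and $Y\leq U+\Mart$ up to a stopping time $\tau$, then
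\begin{equation}\label{eq:Lenglart}
\E\sup_{t\leq\tau}Y_t^{1/k}\leq \frac{k^{1/k}}{1-1/k}\,\E\, U_\tau^{1/k},\qquad k>1.
\end{equation}

\section{Statement of the main results}

\subsection{Main assumptions and definitions}
The following is in force throughout.

\begin{assumption}
We have $d\geq1$, $\vartheta\in[0,1]$ and $\phi=(\phi_n)_{n\geq1}\in C^\infty(\T^d;\ell^2)$. The letter $m$ denotes an integer with $m>\frac d2+4$.
\end{assumption}

For $x\in\T^d$ and $y\in\R^d$ put $h_n(x,y)=\phi_n(x)\langle y\rangle^{\vartheta}$, $b_n=\partial_yh_n$, and
\[
a(x,y)=I-\frac{y\otimes y}{\langle y\rangle^2}+\frac12\sum_{n}b_n\otimes b_n,
\qquad f(x,y)=\frac12\sum_n b_n\cdot\partial_xh_n .
\]
The It\^o form of \eqref{eq:MCF} is
\begin{equation}\label{eq:Ito}
\dd u=\big[a(x,\nabla u):\nabla^2u+f(x,\nabla u)\big]\,\dd t+\sum_n h_n(x,\nabla u)\,\dd w^n_t ,
\end{equation}
and its parabolicity is expressed by
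\begin{equation}\label{eq:parab}
a(x,y)-\tfrac12\textstyle\sum_n b_n(x,y)\otimes b_n(x,y)\geq\langle y\rangle^{-2}I .
\end{equation}

\begin{definition}\label{def:sol}
Let $s\geq0$ and let $\tau\geq s$ be a bounded stopping time.
\begin{enumerate}[{\rm(1)}]
\item An adapted process $u$ with paths in $C([s,\tau]\times\T^d)$ is a \emph{solution on $[s,\tau]$} if a.s.\ $u\in L^\infty(s,\tau;W^{1,\infty})\cap L^2(s,\tau;H^2)$ and \eqref{eq:Ito} holds on $[s,\tau]$ in $L^2$.
\item It is an \emph{$H^m$-solution} if in addition $\nabla u\in C([s,\tau];H^m)\cap L^2(s,\tau;H^{m+1})$ a.s.
\item A \emph{global solution} with initial value $u_0$ is an adapted process with paths in $C([0,\infty)\times\T^d)$ and $u(0)=u_0$ which is a solution on $[s,T]$ for all $0<s<T<\infty$.
\end{enumerate}
\end{definition}

\subsection{Local existence and a critical blow-up criterion}

\begin{theorem}[Local existence and blow-up criterion]\label{t:local}
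Let $u_0$ be an $\F_0$-measurable random variable in $H^{m+1}$. There are bounded stopping times $\sigma_j\uparrow\sigma>0$ and a process $u$ on $[0,\sigma)$ with $u(0)=u_0$ such that $u$ is an $H^m$-solution on each $[0,\sigma_j]$ and
\[
\P\Big(\sigma<\infty,\ \sup_{t<\sigma}\|\nabla u(t)\|_\infty<\infty\Big)=0 .
\]
\end{theorem}

\subsection{Gradient estimates}

\begin{theorem}[Gradient estimates]\label{t:gradient}
Let $T<\infty$, let $\tau\leq T$ be a stopping time and let $u$ be an $H^m$-solution on $[0,\tau]$.
\begin{enumerate}[{\rm(1)}]
\item If $\|\nabla u(0)\|_\infty\leq L$ a.s., then
\[
\E\sup_{t\leq\tau}\|\nabla u(t)\|_\infty\leq C\big(d,T,L,\|\phi\|_{C^2(\T^d;\ell^2)}\big).
\]
\item Let $\vartheta=1$, and suppose that $u\geq\underline u$ on $[0,\tau]\times\T^d$ for an $\F_0$-measurable real random variable $\underline u$. Then a.s.\ for all $t\in(0,\tau]$ and $x\in\T^d$,
\[
\sqrt{1+|\nabla u(t,x)|^2}\leq\Xi\,\exp\Big(\frac{(u(t,x)-\underline u+1+\sqrt{2T})^2}{t}\Big),
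\]
where $\Xi$ is a random variable with $\E\,\Xi\leq C(d,T,\|\phi\|_{C^2(\T^d;\ell^2)})$.
\end{enumerate}
\end{theorem}

The constant in (2) does not depend on the initial value.

\subsection{Global well-posedness}

\begin{theorem}[Global well-posedness]\label{t:global}
Let $u_0$ be an $\F_0$-measurable random variable in $C(\T^d)$. If $\vartheta<1$, assume also that $u_0$ is a.s.\ Lipschitz. Then \eqref{eq:MCF} has a unique global solution $u$, and a.s.
\[
u\in C^{\theta}_{\rm loc}\big((0,\infty);C^k(\T^d)\big)\quad\text{for all }\theta\in[0,\tfrac12)\text{ and }k\geq0 .
\]
The conclusions of Theorem \ref{t:gradient} hold for $u$. Any two global solutions $u,\tilde u$ satisfy
\begin{equation}\label{eq:comparison}
\max_{\T^d}\big(u(t)-\tilde u(t)\big)\leq\max_{\T^d}\big(u(0)-\tilde u(0)\big)\quad\text{a.s.\ for all }t\geq0 .
\end{equation}
\end{theorem}

\begin{remark}
The proof uses that the noise does not depend on the height. We do not know whether continuous data can be allowed for $\vartheta<1$.
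\end{remark}

\section{Maximal $L^p$-regularity for the gradient system}\label{s:SMR}

We consider progressively measurable coefficients $A$ (symmetric matrices) and $B_n$ (vectors) such that
\begin{equation}\label{eq:AB}
|A|+\|(B_n)_n\|_{\ell^2}\leq M,\qquad A_*:=A-\tfrac12\textstyle\sum_nB_n\otimes B_n\geq\nu I,
\end{equation}
where $\nu>0$ and $M\geq1$ are constants. The next result is contained in \cite[Section 5]{AVtorus}. It is the scalar counterpart of \cite[Theorem 3.2]{AVNS}.

\begin{theorem}\label{t:SMR}
Assume \eqref{eq:AB} on $[s,T]\times\T^d$, and let $A$ and $(B_n)_n$ be bounded in $C^\alpha$ and $C^\alpha(\T^d;\ell^2)$, uniformly on $[s,T]\times\Omega$, for some $\alpha\in(0,1)$. Let $p\in[2,\infty)$. For progressively measurable $\ff\in L^p((s,T)\times\Omega;H^{-1,p})$ and $\fg\in L^p((s,T)\times\Omega;L^p(\T^d;\ell^2))$, the problem
\[
\dd y=[\div(A\nabla y)+\ff]\,\dd t+\sum_n[B_n\cdot\nabla y+\fg_n]\,\dd w^n_t,\qquad y(s)=0,
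\]
has a unique solution $y=\mathscr R(\ff,\fg)$ in $L^p((s,T)\times\Omega;H^{1,p})$, and $\mathscr R$ is bounded between these spaces.
\end{theorem}

The equation for $\nabla u$ has the leading term $\nabla(A:\nabla y)$ instead of $\div(A\nabla y)$. For a vector field $y$ put
\[
J_k(A,y)=\sum_{i,j}\big[\partial_k(A^{ij}\partial_iy_j)-\partial_i(A^{ij}\partial_ky_j)\big].
\]
If $y$ is a gradient, then $\partial_ky_j=\partial_jy_k$, and so
\begin{equation}\label{eq:J1}
\nabla(A:\nabla y)=\div(A\nabla y)+J(A,y).
\end{equation}
For $A,y\in H^1$, approximation by smooth functions gives
\begin{equation}\label{eq:J2}
\begin{aligned}
J_k(A,y)&=\sum_{i,j}\big[\partial_kA^{ij}\partial_iy_j-\partial_iA^{ij}\partial_ky_j\big]\\
&=\sum_{i,j}\big[\partial_i(y_j\partial_kA^{ij})-\partial_k(y_j\partial_iA^{ij})\big].
\end{aligned}
\end{equation}
Thus $J$ is of lower order, like the commutators with the Helmholtz projection in \cite{AVNS}.

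\begin{proposition}\label{p:SMR}
Let $A,B_n,p$ and the components of $\ff,\fg$ be as in Theorem \ref{t:SMR}. Let $y\in L^2((s,T)\times\Omega;H^1)$ be a bounded, progressively measurable gradient field with $y(s)=0$ and
\[
\dd y=[\nabla(A:\nabla y)+\ff]\,\dd t+\sum_n[(B_n\cdot\nabla)y+\fg_n]\,\dd w^n_t .
\]
Then $y\in L^p((s,T)\times\Omega;H^{1,p})$.
\end{proposition}

\begin{proof}
Let $A_\rho$ be a spatial mollification of $A$ on the scale $\rho$. For $r\in\{2,p\}$ and any vector field $z$, the definition of $J$ gives
\[
\|J(A-A_\rho,z)\|_{H^{-1,r}}\leq C\rho^\alpha\|z\|_{H^{1,r}}.
\]
By \eqref{eq:J2}, $J(A_\rho,y)$ is bounded in $H^{-1,p}$, since $y$ is bounded. Hence, for small $\rho$, the map
\[
z\mapsto\mathscr R\big(J(A-A_\rho,z)+J(A_\rho,y)+\ff,\ \fg\big)
\]
is a strict contraction on the progressively measurable elements of $L^r((s,T)\times\Omega;H^{1,r})$, both for $r=2$ and for $r=p$. By \eqref{eq:J1}, $y$ is its fixed point for $r=2$. The fixed point for $r=p$ is also one for $r=2$, so it equals $y$.
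\end{proof}

\section{Proof of the gradient estimates}\label{s:gradient}

\subsection{Geometric identities}
For $u\in C^4(\T^d)$ let
\[
\nn=\frac{\nabla u}{Q},\quad g=I-\nn\otimes\nn,\quad \mm=(\nn\cdot\nabla)\nn,\quad \HH=\div\nn,\quad|\II|^2=\sum_{i,j}\partial_i\nn_j\,\partial_j\nn_i .
\]
The eigenvalues of the Jacobian $Q^{-1}g\nabla^2u$ of $\nn$ are the principal curvatures of the graph, so $\HH^2\leq d|\II|^2$. The surface measure, the tangential gradient and the Laplace--Beltrami operator are given by
\[
\dd S=Q\,\dd x,\qquad|\nS F|^2=g\nabla F\cdot\nabla F,\qquad\Delta_\Sigma F=Q^{-1}\div(Qg\nabla F).
\]
Direct differentiation gives
\begin{equation}\label{eq:geo1}
\mm=g\nabla\log Q,\qquad\div\mm=\nn\cdot\nabla\HH+|\II|^2 .
\end{equation}
In particular $|\mm|\leq|\nS\log Q|$. From \eqref{eq:geo1} and $g\nabla u=Q^{-2}\nabla u$ we get
\begin{equation}\label{eq:geo2}
\begin{gathered}
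\Delta_\Sigma\log Q=\nn\cdot\nabla\HH+|\II|^2+|\nS\log Q|^2,\\
\Delta_\Sigma u=\HH/Q,\qquad|\nS u|^2=1-Q^{-2}.
\end{gathered}
\end{equation}

Given a function $\varphi$, let $\delta_\varphi$ be the derivative with respect to $u$ in the direction $Q\varphi$, and let $\DD=\delta_\varphi-\varphi\,\nn\cdot\nabla$. We have $\delta_\varphi Q=\nn\cdot\nabla(Q\varphi)$ and $\delta_\varphi\nn=g\nabla\varphi+\varphi\,\mm$. Using \eqref{eq:geo1}, we find
\begin{equation}\label{eq:D}
\begin{gathered}
\DD u=\varphi/Q,\qquad\DD\log Q=\nn\cdot\nabla\varphi,\qquad\DD\nn=g\nabla\varphi,\\
\DD\HH=\varphi|\II|^2+g:\nabla^2\varphi-\HH\,\nn\cdot\nabla\varphi .
\end{gathered}
\end{equation}
If $F$ is a function of $x$, $u$ and the derivatives of $u$, an integration by parts gives
\begin{equation}\label{eq:var}
\delta_\varphi\int F\,\dd S=\int(\DD F-\varphi\HH F)\,\dd S .
\end{equation}

\subsection{The energy inequality}
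Let $u$ be as in Theorem \ref{t:gradient}. We treat both parts together by setting
\[
G=e^{\varpi(t,u)}Q,\qquad E_k=\int G^k\,\dd S .
\]
In case (1) we take $\varpi=0$. In case (2) we subtract $\underline u$ from $u$, so that $u\geq0$, and take
\[
\varpi=-z^2/t,\qquad z=u+1+\sqrt{2T}.
\]
Then $e^\varpi$ is smooth up to $t=0$, where it vanishes. Primes denote derivatives with respect to $u$. Since $z\geq1$ and $z^2\geq2t$, in both cases we have
\begin{equation}\label{eq:weight}
\varpi''\leq0,\qquad\partial_t\varpi\leq\varpi''+\tfrac12(\varpi')^2,\qquad e^\varpi(\varpi')^2\leq3 .
\end{equation}
The last bound and $G^{k-1}\leq1+G^kQ$ imply
\begin{equation}\label{eq:source}
\int G^k\frac{(\varpi')^2}{Q^2}\,\dd S=\int G^{k-1}e^\varpi(\varpi')^2\,\dd x\leq3(1+E_k).
\end{equation}

\begin{lemma}\label{l:energy}
There are $k_0\geq2$ and $C$, depending only on $d$ and $\|\phi\|_{C^2(\T^d;\ell^2)}$, such that for $k\geq k_0$ and $t\leq\tau$,
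\begin{multline*}
E_k(t)+\int_0^t\!\!\int\big(|\nS G^{k/2}|^2+\HH^2G^k\big)\,\dd S\,\dd s\\
\leq E_k(0)+Ck^2\int_0^t(1+E_k)\,\dd s+\Mart_t .
\end{multline*}
\end{lemma}

\begin{proof}
The process $u$ is an It\^o process in $H^m$, and $E_k$ is a smooth functional of $(t,u)$. Let $\mathcal V_n$ be the derivative with respect to $u$ along the vector field $u\mapsto h_n(\cdot,\nabla u)$. It\^o's formula reads
\begin{equation}\label{eq:ItoE}
\dd E_k=\Big(\partial_t+\delta_{\HH}+\frac12\sum_n\mathcal V_n^2\Big)E_k\,\dd t+\dd\Mart .
\end{equation}

\emph{Step 1: The curvature drift.} By \eqref{eq:D} and \eqref{eq:var} with $\varphi=\HH$,
\[
(\partial_t+\delta_\HH)E_k=\int G^k\Big[k\Big(\partial_t\varpi+\nn\cdot\nabla\HH+\varpi'\frac{\HH}{Q}\Big)-\HH^2\Big]\dd S .
\]
By \eqref{eq:geo2},
\[
\nn\cdot\nabla\HH+\varpi'\frac\HH Q=\Delta_\Sigma\log G-|\II|^2-|\nS\log Q|^2-\varpi''(1-Q^{-2}).
\]
Since $\log G=\log Q+\varpi$, we also have
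\[
|\nS\log Q|^2\geq\tfrac12(\varpi')^2(1-Q^{-2})-|\nS\log G|^2 .
\]
We integrate the term $\Delta_\Sigma\log G$ by parts and use \eqref{eq:weight} and \eqref{eq:source}. This gives
\begin{equation}\label{eq:drift}
\begin{aligned}
(\partial_t+\delta_\HH)E_k\leq{}&-\int G^k\big[k(k-1)|\nS\log G|^2+k|\II|^2+\HH^2\big]\dd S\\
&+2k(1+E_k).
\end{aligned}
\end{equation}

In Steps 2 and 3 we prove that
\begin{equation}\label{eq:noise}
\sum_n\mathcal V_n^2E_k\leq\int G^k\big[|\nS\log G|^2+C|\II|^2\big]\dd S+Ck^2(1+E_k)
\end{equation}
for all $k\geq2$, with $C$ independent of $k$. The lemma follows from \eqref{eq:ItoE}, \eqref{eq:drift} and \eqref{eq:noise} with $k_0=\max\{2,C\}$, because $k(k-1)-1\geq k^2/4$. We fix $n$ and write $\varphi=\phi_n$ and $\psi=\nn\cdot\nabla\varphi$.

\emph{Step 2: Proof of \eqref{eq:noise} in case (2).} Here $\vartheta=1$, so $\mathcal V_n=\delta_\varphi$. Applying \eqref{eq:var} twice, we get
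\[
\mathcal V_nE_k=\int G^k\Theta\,\dd S,\qquad\mathcal V_n^2E_k=\int G^k(\Theta^2+\DD\Theta)\,\dd S,
\]
where $\Theta=k(\psi+\varphi\varpi'/Q)-\varphi\HH$. Since $\varphi$ does not depend on $u$, we have $\DD\varphi=-\varphi\psi$. By \eqref{eq:D},
\begin{align*}
\DD\Theta={}&k\Big(|\nS\varphi|^2-\varphi\,\nabla^2\varphi\,\nn\cdot\nn-2\varphi\psi\frac{\varpi'}{Q}+\varphi^2\frac{\varpi''}{Q^2}\Big)\\
&-\varphi^2|\II|^2-\varphi\,g:\nabla^2\varphi+2\varphi\psi\HH .
\end{align*}
The terms with $\varpi''$ and $|\II|^2$ are non-positive. Summing over $n$ therefore gives
\[
\sum_n(\Theta^2+\DD\Theta)\leq Ck^2\big(1+(\varpi')^2Q^{-2}\big)+C\HH^2 .
\]
Now \eqref{eq:noise} follows from \eqref{eq:source} and $\HH^2\leq d|\II|^2$.

\emph{Step 3: Proof of \eqref{eq:noise} in case (1).} Put $p=k+1\geq3$ and $q=p+2\vartheta-2$, so that $p/3\leq q\leq p$. Then $E_k=\int F(\nabla u)\,\dd x$ with $F(y)=\langle y\rangle^p$. Write $h=\varphi Q^\vartheta$ and $b=\vartheta\varphi Q^{\vartheta-1}\nn$, and note that $\mathcal V_nh=b\cdot\nabla h$. Differentiating twice and integrating by parts once, we obtain
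\[
\mathcal V_n^2E_k=\int\big[F''\nabla h\cdot\nabla h-(F'':\nabla^2u)\,b\cdot\nabla h\big]\dd x,
\]
where $F''=F''(\nabla u)=pQ^{p-2}((p-1)\nn\otimes\nn+g)$. With $\chi=\nn\cdot\nabla\log Q$ we have
\[
F'':\nabla^2u=pQ^{p-1}\big((p-1)\chi+\HH\big),\qquad\nabla h=Q^\vartheta(\nabla\varphi+\vartheta\varphi\nabla\log Q).
\]
When these are inserted, the terms containing $\chi^2$ cancel, and
\begin{align*}
\mathcal V_n^2E_k={}&p\int Q^q\big[(p-1)\psi^2+|\nS\varphi|^2+2\vartheta\varphi\,\mm\cdot\nabla\varphi-\vartheta\varphi\psi\HH\big]\dd x\\
&+\vartheta p(p-1)\int Q^q\varphi\psi\chi\,\dd x\\
&+\vartheta^2p\int Q^q\varphi^2(\mm-\HH\nn)\cdot\nabla\log Q\,\dd x .
\end{align*}
In the last two integrals we write $Q^q\nabla\log Q=q^{-1}\nabla Q^q$ and integrate by parts. By \eqref{eq:geo1}, $\div(\mm-\HH\nn)=|\II|^2-\HH^2$. The two integrals are therefore equal to
\begin{gather*}
-\frac1q\int Q^q\big[\varphi\psi\HH+\psi^2+\varphi\,\mm\cdot\nabla\varphi+\varphi\,\nabla^2\varphi\,\nn\cdot\nn\big]\dd x,\\
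\frac1q\int Q^q\big[\varphi^2(\HH^2-|\II|^2)-2\varphi\nabla\varphi\cdot(\mm-\HH\nn)\big]\dd x,
\end{gather*}
respectively. The factor $1/q$ removes one power of $p$. As $Q^q\leq Q^p$, we conclude that
\[
\sum_n\mathcal V_n^2E_k\leq C\int Q^p\big[p^2+p|\HH|+p|\mm|+\HH^2\big]\dd x .
\]
Since $|\mm|\leq|\nS\log Q|$ and $Q^p\dd x=G^k\dd S$, Young's inequality gives \eqref{eq:noise}.
\end{proof}

\subsection{Proof of Theorem \ref{t:gradient}}
We may assume $d\geq2$, since a solution on $\T^1$ is also a solution on $\T^2$. Put $\kappa=d/(d-1)\in(1,2]$. The Michael--Simon inequality \cite{MS} states that $\|F\|_{L^\kappa(\Sigma)}\leq C_d\int_\Sigma(|\nS F|+|\HH||F|)\,\dd S$ for compactly supported $C^1$-functions $F$ on a $C^2$-hypersurface $\Sigma\subset\R^{d+1}$. With a fixed partition of unity on $\T^d$, it gives
\[
\Big(\int F^\kappa\,\dd S\Big)^{1/\kappa}\leq C_d\int\big(|\nS F|+(1+|\HH|)F\big)\,\dd S,\qquad0\leq F\in C^1(\T^d).
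\]
The constant does not depend on $u$. Taking $F=G^k$ and using the Cauchy--Schwarz inequality, we get
\[
E_{\kappa k}\leq C(E_kD_k)^{\kappa/2},\qquad D_k=\int\big(|\nS G^{k/2}|^2+(1+\HH^2)G^k\big)\,\dd S .
\]

Let $\Lambda=\langle L\rangle$ in case (1) and $\Lambda=1$ in case (2). Then $G(0)\leq\Lambda$ and $E_k(0)\leq\Lambda^{k+1}$. From now on constants may depend on $T$ and $\Lambda$. Define
\[
Y_t=\Lambda^k+E_k(t)+\int_0^tD_k\,\dd s,\qquad I_k=\max\Big\{\Lambda,\Big(\int_0^\tau E_k\,\dd s\Big)^{1/k}\Big\}.
\]
Since $\kappa/2\leq1$, H\"older's inequality in time yields $\int_0^\tau E_{\kappa k}\,\dd s\leq C\sup_{t\leq\tau}Y_t^\kappa$. Hence $I_{\kappa k}^k\leq C\sup_{t\leq\tau}Y_t$. For $k\geq k_0$, Lemma \ref{l:energy} gives
\[
Y_t\leq Ck^2\Big(\Lambda^k+\int_0^tE_k\,\dd s\Big)+\Mart_t .
\]
By \eqref{eq:Lenglart},
\[
\E I_{\kappa k}\leq\frac{(Ck^3)^{1/k}}{1-1/k}\,\E I_k .
\]
The product of these factors over $k=k_0\kappa^j$, $j\geq0$, is finite. Moreover $\E I_{k_0}\leq C$, by Lemma \ref{l:energy}, localization and Gronwall's lemma. Finally, $\liminf_{k\to\infty}I_k\geq\sup_{[0,\tau]\times\T^d}G$, because $G$ is continuous and $Q\geq1$. Fatou's lemma gives $\E\sup_{[0,\tau]\times\T^d}G\leq C$. This proves both parts of the theorem. \qed

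\section{Proofs of the well-posedness results}

For a solution $u$ we write $v=\nabla u$, $A=a(x,v)$ and $B_n=b_n(x,v)$. Since $v$ is a gradient,
\begin{equation}\label{eq:v}
\dd v=\nabla\big[A:\nabla v+f(x,v)\big]\dd t+\sum_n\big[(B_n\cdot\nabla)v+(\partial_xh_n)(x,v)\big]\dd w^n_t .
\end{equation}
The drift lies in $L^2(s,\tau;H^{-1})$ and the noise coefficient in $L^2(s,\tau;L^2(\T^d;\ell^2))$. By the variational theory, $v$ has continuous paths in $L^2$. The norms of $v(t)$ in $L^\infty$ and $C^\alpha$ are therefore lower semicontinuous in $t$. So if such a norm is at most $L$ initially, it is at most $L$ up to and including the infimum of the times at which it exceeds $L$. Where $|v|\leq L$, condition \eqref{eq:AB} holds with $\nu=\langle L\rangle^{-2}$ by \eqref{eq:parab}.

\subsection{Instantaneous regularization}

\begin{proposition}\label{p:Holder}
Let $0\leq s<s'<T$ and $L>0$. There are $\alpha\in(0,1)$ and $C$, depending only on $d,\vartheta,\phi,L,s'-s,T$, such that every solution on $[s,\tau]$ with $\tau\leq T$ and $|v|\leq L$ satisfies
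\[
\E\sup_{t\in[s',\tau]}\|v(t)\|_{C^\alpha}\leq C .
\]
\end{proposition}

\begin{proof}
We apply \eqref{eq:J1} and the first line of \eqref{eq:J2} to \eqref{eq:v}. Since $\partial_kA=(\partial_{x_k}a)(x,v)+(\partial_ya)(x,v)\cdot\nabla v_k$ and $\partial_kv_j=\partial_jv_k$, we obtain
\[
\dd v_k=\big[\div(A\nabla v_k)+\beta\cdot\nabla v_k+\beta'_k\big]\dd t+\sum_n\big[B_n\cdot\nabla v_k+B'_{n,k}\big]\dd w^n_t .
\]
Here $\beta$ does not depend on $k$, $|\beta|+|\beta'|\leq C(1+|\nabla v|)$, and $\|(B'_n)_n\|_{\ell^2}\leq C$. After time $\tau$ we continue $v$ by the heat semigroup, with $A=I$ and all other coefficients equal to zero. This preserves $|v|\leq L$.

To remove the inhomogeneous terms, put $V(t,x,x')=v(t,x)+x'$ for $(x,x')\in\R^d\times\R^d$. Then $V$ solves \eqref{eq:V} in $2d$ space variables, with diffusion matrix $\operatorname{diag}(A,\Lambda I)$, noise coefficients $(B_n,B_n')$, and $\ff=((\beta,\beta')\cdot\nabla)V$. For a large constant $\Lambda$ these coefficients satisfy \eqref{eq:AB} with new constants. Moreover $|(\beta,\beta')|\leq C|\nabla V|$, because $|\nabla V|^2=|\nabla v|^2+d$. These properties are invariant under parabolic rescaling, and $V$ is bounded on bounded sets. The claim follows from Theorem \ref{t:Holder}, applied to finitely many cylinders that cover $[s',T]\times\T^d\times\{0\}$.
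\end{proof}

\begin{proposition}\label{p:W2p}
Every global solution satisfies $\nabla^2u\in L^p((s,T)\times\T^d)$ a.s., for all $0<s<T$ and $p<\infty$.
\end{proposition}

\begin{proof}
Fix $0<s<T$ and $p\geq2$. We first stop when $\|v\|_\infty$ exceeds $L$ after time $s/2$, and take $\alpha$ from Proposition \ref{p:Holder}. We then stop when $\|v(t)\|_{C^\alpha}+\int_s^t\|\nabla v\|_2^2$ exceeds $R$ after time $s$. By Proposition \ref{p:Holder}, no stopping occurs before $T$ with probability as close to one as we wish, provided first $L$ and then $R$ are large. After conditioning at time $s$, we may thus assume that all these quantities are bounded by constants on $[s,\tau]$, and it suffices to consider this interval.

Put $y=(t-s)v$ on $[s,\tau]$. By \eqref{eq:v}, $y$ solves the system of Proposition \ref{p:SMR} with
\[
\ff=v+(t-s)\nabla[f(x,v)],\qquad\fg_n=(t-s)(\partial_xh_n)(x,v).
\]
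These are bounded in $H^{-1,p}$ and in $L^p(\T^d;\ell^2)$, and the coefficients are bounded in $C^\alpha$. After $\tau$ we continue $y$ by the heat semigroup, with $A=I$ and $B_n=\ff=\fg=0$. Proposition \ref{p:SMR} gives $(t-s)\nabla v\in L^p((s,\tau)\times\T^d)$ a.s. Since $s>0$ is arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{p:high}
Let $0\leq s<s'<T$ and $L,\eps>0$. There is $K$, depending only on these numbers and on $d,\vartheta,\phi,m$, such that every $H^m$-solution on $[s,\tau]$ with $\tau\leq T$ and $|v|\leq L$ satisfies
\[
\P\Big(\tau\geq s',\ \sup_{t\in[s',\tau]}\|v(t)\|_{H^m}^2+\int_{s'}^\tau\|v\|_{H^{m+1}}^2\,\dd t>K\Big)\leq\eps .
\]
\end{proposition}

\begin{proof}
Let $s_1=(s+s')/2$. By Proposition \ref{p:Holder}, conditioning and stopping, we may assume that $\|v\|_{C^\alpha}\leq R$ on $[s_1,\tau]$ for a constant $R$. Let $P$ be the sum of all products $|\nabla^{j_1}v|\cdots|\nabla^{j_r}v|$ with $1\leq j_i\leq m$ and $\sum_ij_i\leq m+1$, including the empty product. For $|\gamma|=m$, the gradient field $y=\partial^\gamma v$ satisfies
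\[
\dd y=\nabla[A:\nabla y+R_\gamma]\,\dd t+\sum_n[(B_n\cdot\nabla)y+S_{\gamma,n}]\,\dd w^n_t,
\]
where $|R_\gamma|+\|(S_{\gamma,n})_n\|_{\ell^2}\leq CP$. By \eqref{eq:J1} and \eqref{eq:J2},
\begin{equation}\label{eq:Garding}
\int(A:\nabla y)\div y\,\dd x\geq\sum_k\int A\nabla y_k\cdot\nabla y_k\,\dd x-C\int|\nabla A||y||\nabla y|\,\dd x .
\end{equation}
Also $|\nabla A||y|\leq CP$. Let $X=\sum_{|\gamma|=m}\|\partial^\gamma v\|_2^2$ and $D=\sum_{|\gamma|=m}\|\nabla\partial^\gamma v\|_2^2$. It\^o's formula and \eqref{eq:AB} give
\[
\dd X+\nu D\,\dd t\leq C\|P\|_2^2\,\dd t+\dd\Mart .
\]

Let $v_\rho$ be a mollification of $v$ and let $1\leq j\leq m$. The Gagliardo--Nirenberg inequality gives
\[
\|\nabla^j(v-v_\rho)\|_{2(m+1)/j}\leq C(R\rho^\alpha)^{1-\frac j{m+1}}D^{\frac{j}{2(m+1)}},
\]
while $\|\nabla^jv_\rho\|_\infty\leq C\rho^{-j}$. Taking $\rho$ small and using H\"older's inequality, we find $\|P\|_2^2\leq\eps'D+C_{\eps'}$ for every $\eps'>0$. Hence $\dd X+\frac\nu2D\,\dd t\leq C\,\dd t+\dd\Mart$.

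By interpolation, $X\leq CD^{m/(m+1)}$. So $(m+1)(t-s_1)^mX\leq\frac\nu4(t-s_1)^{m+1}D+C$, and therefore
\[
(t-s_1)^{m+1}X_t+\frac\nu4\int_{s_1}^t(r-s_1)^{m+1}D_r\,\dd r\leq C+\Mart_t .
\]
The claim follows from \eqref{eq:Lenglart} with $k=2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}
We use the following special case of \cite[Theorem 3.3]{AVvar}. Let $\mathbb V\hookrightarrow\mathbb H\hookrightarrow\mathbb V^*$ be a Gelfand triple of Hilbert spaces and let $\mathbb S$ be the space of Hilbert--Schmidt operators from $\ell^2$ to $\mathbb H$. Suppose that the maps
\[
A_0:\mathbb H\to\mathscr L(\mathbb V,\mathbb V^*),\quad B_0:\mathbb H\to\mathscr L(\mathbb V,\mathbb S),\quad F_0:\mathbb H\to\mathbb V^*,\quad G_0:\mathbb H\to\mathbb S
\]
are Lipschitz on bounded sets. Suppose also that for each $R$ there are $\nu_R,C_R>0$ with
\begin{equation}\label{eq:coercive}
\langle A_0(v)y,y\rangle-\tfrac12\|B_0(v)y\|_{\mathbb S}^2\geq\nu_R\|y\|_{\mathbb V}^2-C_R\|y\|_{\mathbb H}^2\quad\text{whenever }\|v\|_{\mathbb H}\leq R .
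\end{equation}
Then $\dd v+A_0(v)v\,\dd t=F_0(v)\,\dd t+(B_0(v)v+G_0(v))\,\dd W$, where $W=(w^n)_n$, has a unique maximal solution $(v,\sigma)$ for every $\F_0$-measurable initial value in $\mathbb H$. Its paths lie in $C([0,\sigma);\mathbb H)\cap L^2_{\rm loc}([0,\sigma);\mathbb V)$, and
\begin{equation}\label{eq:abstractblowup}
\sup_{t<\sigma}\|v(t)\|_{\mathbb H}^2+\int_0^\sigma\|v\|_{\mathbb V}^2\,\dd t=\infty\quad\text{a.s.\ on }\{\sigma<\infty\}.
\end{equation}

We take for $\mathbb V,\mathbb H,\mathbb V^*$ the gradient fields in $H^{m+1},H^m,H^{m-1}$, with $\|y\|_{\mathbb H}^2=\sum_{|\gamma|\leq m}\|\partial^\gamma y\|_2^2$. Let $\mathbb G$ be the orthogonal projection onto gradient fields, and put
\begin{align*}
A_0(v)y&=-\nabla(a(x,v):\nabla y),& B_0(v)y&=\big(\mathbb G[(b_n(x,v)\cdot\nabla)y]\big)_n,\\
F_0(v)&=\nabla[f(x,v)],& G_0(v)&=\big(\mathbb G[(\partial_xh_n)(x,v)]\big)_n .
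\end{align*}
The Lipschitz conditions hold because $H^m$ is an algebra on which composition with a smooth function is Lipschitz on bounded sets.

For $|\gamma|\leq m$, the commutators of $\partial^\gamma$ with $a(x,v):\nabla$ and $(b_n(x,v)\cdot\nabla)_n$ are bounded from $H^m$ to $L^2$, uniformly for $\|v\|_{\mathbb H}\leq R$. Thus \eqref{eq:coercive} follows from \eqref{eq:Garding} applied to $\partial^\gamma y$, from \eqref{eq:parab}, and from $\|\mathbb G\|\leq1$.

Since $B_0(v)v+G_0(v)=(\nabla[h_n(x,v)])_n$, we obtain a maximal solution $(v,\sigma)$ of \eqref{eq:v} with $v(0)=\nabla u_0$, and \eqref{eq:abstractblowup} implies $\sigma>0$. Define $u$ as $u_0$ plus the integral of the right-hand side of \eqref{eq:Ito}, with $\nabla u$ replaced by $v$. Then $\nabla u=v$, so $u$ is an $H^m$-solution up to each time of a bounded localizing sequence $(\sigma_j)_j$.

Fix $L,T$ and condition on $\|\nabla u_0\|_\infty\leq L$. Apply Proposition \ref{p:high} with $\tau=\sigma_j\wedge T\wedge\inf\{t:\|v(t)\|_\infty>L\}$ and let $j\to\infty$. For every $s'>0$ it follows that
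\[
\sup_{s'\leq t<\sigma}\|v(t)\|_{\mathbb H}^2+\int_{s'}^\sigma\|v\|^2_{\mathbb V}\,\dd t<\infty
\]
a.s.\ on the event $\{s'<\sigma<T,\ \sup_{t<\sigma}\|v(t)\|_\infty\leq L\}$. By \eqref{eq:abstractblowup} this event is null. Letting $s'\downarrow0$ and $L,T\uparrow\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{t:global}}

\emph{Step 1: Proof of \eqref{eq:comparison}, and uniqueness.} By continuity, it suffices to prove \eqref{eq:comparison} with the initial time $0$ replaced by $s>0$. After conditioning and stopping we may assume that $u,\tilde u$ and their gradients are bounded by a constant. Put $z=u-\tilde u$ and $u_\theta=\tilde u+\theta z$. Then
\[
\dd z=[\div(\hat A\nabla z)+\hat\beta\cdot\nabla z]\,\dd t+\sum_n\hat B_n\cdot\nabla z\,\dd w^n_t,
\]
where $\hat A=\int_0^1a(x,\nabla u_\theta)\,\dd\theta$, $\hat B_n=\int_0^1b_n(x,\nabla u_\theta)\,\dd\theta$ and $|\hat\beta|\leq C(1+|\nabla^2u|+|\nabla^2\tilde u|)$. By Jensen's inequality, $\hat A$ and $\hat B_n$ satisfy \eqref{eq:AB}.

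Let $Z=(z-\max z(s))_+^2$. The chain rule \eqref{eq:chain} for $Z^2$ gives
\[
\dd\|Z\|_2^2+3\nu\|\nabla Z\|_2^2\,\dd t\leq2\|\hat\beta\|_{d+2}\|\nabla Z\|_2\|Z\|_{2+4/d}\,\dd t+\dd\Mart .
\]
Using $\|Z\|_{2+4/d}\leq C\|Z\|_{H^1}^{d/(d+2)}\|Z\|_2^{2/(d+2)}$ and Young's inequality, we get
\[
\dd\|Z\|_2^2\leq\rho\,\|Z\|_2^2\,\dd t+\dd\Mart,\qquad\rho=C\big(1+\|\hat\beta\|_{d+2}^{d+2}\big).
\]
By Proposition \ref{p:W2p}, $\rho$ is a.s.\ integrable in time. Hence $\exp(-\int_s^t\rho)\|Z(t)\|_2^2$ is a non-negative local supermartingale that starts at zero, and so $Z=0$.

\emph{Step 2: Smooth data.} Let $u_0$ take values in $C^\infty$, with $\|\nabla u_0\|_\infty\leq L$. For each $m$ let $(u,\sigma)$ be given by Theorem \ref{t:local}. Theorem \ref{t:gradient}(1) with $\tau=\sigma_j\wedge T$ shows that $\sup_{t<\sigma\wedge T}\|\nabla u(t)\|_\infty<\infty$ a.s.\ for every $T$. Thus $\sigma=\infty$ a.s. By Step 1 the solution does not depend on $m$.

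\emph{Step 3: Rough data.} Splitting $\Omega$ into countably many events in $\F_0$, we may assume that $\|u_0\|_\infty\leq L$, and that $\|\nabla u_0\|_\infty\leq L$ if $\vartheta<1$. Let $u_0^j$ be mollifications of $u_0$, and let $u^j$ be the solutions from Step 2. By \eqref{eq:comparison}, $u^j$ converges a.s.\ uniformly on $[0,\infty)\times\T^d$ to a continuous adapted process $u$, with $u(0)=u_0$ and $|u^j-u|\leq\|u_0^j-u_0\|_\infty$.

Fix $0<s<T$. We claim that $\sup_{t\in[s,T]}\|\nabla u^j(t)\|_\infty$ is bounded in probability, uniformly in $j$. For $\vartheta<1$ this is Theorem \ref{t:gradient}(1). For $\vartheta=1$, let $u^*$ be the solution with initial value $0$ and put
\[
\tau_R=T\wedge\inf\{t:\|u^*(t)\|_\infty\geq R\}.
\]
By \eqref{eq:comparison}, $|u^j|\leq L+R$ on $[0,\tau_R]$. We apply Theorem \ref{t:gradient}(2) with $\underline u=-L-R$. Since $\P(\tau_R=T)\to1$ as $R\to\infty$, the claim follows.

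By Proposition \ref{p:high}, $(u^j)_j$ is now bounded in probability in $C([2s,T];H^{m+1})$, for every $m$. Interpolating with the uniform convergence, we see that $u^j\to u$ in probability in $C([2s,T];H^m)$. So we can pass to the limit in \eqref{eq:Ito}, and $u$ is a global solution with paths in $C((0,\infty);H^m)$ for all $m$. The H\"older regularity in time follows from \eqref{eq:Ito} by localization and Kolmogorov's criterion.

Finally, the estimates of Theorem \ref{t:gradient} pass from $u^j$ to $u$ by Fatou's lemma. For (1), note that mollification does not increase the Lipschitz constant. For (2), use the lower bound $\underline u-\|u_0^j-u_0\|_\infty$ for $u^j$. \qed

\appendix
\section{A H\"older estimate for diagonal systems}\label{s:app}

This appendix proves the estimate used in Proposition \ref{p:Holder}. Lemmas \ref{l:sup} and \ref{l:growth} are versions of results of Dareiotis and Gerencs\'er \cite{DG15,DG17}. Passing to convex functions of the unknown is a device of Ladyzhenskaya and Ural'tseva \cite{LSU}, and shrinking the range of a vector-valued solution is an idea of Caffarelli \cite{Ca}. To pass from one scale to the next we keep track of tails, as in the nonlocal De Giorgi theory \cite{CV}.

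\subsection{Assumptions and main result}
Let $\Ball_r$ be the ball of radius $r$ about the origin in $\R^N$, and let $A,B_n$ satisfy \eqref{eq:AB}. We consider bounded adapted processes $V$ with paths in $C([s,\tau];L^2(\Ball_r))\cap L^2(s,\tau;H^1(\Ball_r))$ such that, in the sense of distributions,
\begin{equation}\label{eq:V}
\dd V=[\div(A\nabla V)+\ff]\,\dd t+\sum_n(B_n\cdot\nabla)V\,\dd w^n_t,
\end{equation}
where $\ff\in L^1((s,\tau)\times\Ball_r)$ a.s. A scalar process of this kind with $\ff\leq0$ is called a \emph{subsolution}. Suprema in space are essential suprema.

\begin{theorem}\label{t:Holder}
Let $V$ be an $\R^d$-valued solution of \eqref{eq:V} on $[0,1]\times\Ball_2$ with
\[
\ff=(\beta\cdot\nabla)V,\qquad|\beta|\leq M|\nabla V|,\qquad|V|\leq M .
\]
Then there are $\alpha\in(0,1)$ and $C$, depending only on $N,d,\nu,M$, such that
\[
\E\|V\|_{C^{\alpha/2,\alpha}([1/2,1]\times\Ball_{1/2})}\leq C .
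\]
\end{theorem}

\subsection{Subsolutions}
If $F\in C^2$, then $F(V)$ satisfies \eqref{eq:V} with $\ff$ replaced by
\begin{equation}\label{eq:chain}
F'(V)\ff-\sum_{k,l}\partial_{kl}F(V)\,A_*\nabla V_k\cdot\nabla V_l .
\end{equation}
To see this, mollify \eqref{eq:V} in space, apply It\^o's formula at each point, integrate against a test function, and pass to the limit. The term with $\ff\in L^1$ converges because $V$ is bounded. Test functions may be Lipschitz in $(t,x)$ with compact support in space. By \eqref{eq:chain}, convex non-decreasing $C^2$-functions of subsolutions are subsolutions.

\begin{lemma}\label{l:convex}
Let $\ff=(\beta\cdot\nabla)V$ with $|\beta|\leq4M|\nabla V|$, and put $\lambda=4M^2/\nu^2$. If $F,\Phi\in C^2$ satisfy $\nabla^2F\geq I$, and $\Phi''\geq\lambda\Phi'\geq0$ on the range of $F(V)$, then $\Phi(F(V))$ is a subsolution.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, the forcing of $Z=F(V)$ is at most
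\[
4M|\nabla V||\nabla Z|-\nu|\nabla V|^2\leq\nu\lambda|\nabla Z|^2 .
\]
Hence the forcing of $\Phi(Z)$ is at most $\nu(\lambda\Phi'-\Phi'')|\nabla Z|^2\leq0$.
\end{proof}

\begin{lemma}\label{l:sup}
Let $j\in\{1,3\}$ and let $Z\geq0$ be a subsolution on $[s,\tau]\times\Ball_{j+1}$, where $\tau\leq s+1$. Then
\[
\E\sup_{[s+1/4,\tau]\times\Ball_j}Z\leq C(N,\nu,M)\,\E\|Z\|_{L^2((s,\tau)\times\Ball_{j+1})}.
\]
\end{lemma}

\begin{proof}
Let $p_i=2(1+2/N)^i$ and $P_i=(s+\frac18(1-2^{-i}),\tau)\times\Ball_{j+2^{-i}}$. Choose a deterministic cutoff $\zeta$ which equals one on $P_{i+1}$, vanishes near the parabolic boundary of $P_i$, and satisfies $|\nabla\zeta|^2+|\partial_t\zeta|\leq C4^i$. With $p=p_i$, the forcing of $Z^p$ is at most $-2\nu|\nabla Z^{p/2}|^2$. Testing with $\zeta^2$ gives
\[
Y_t:=\int\zeta^2Z^p(t)+\int_s^t\!\!\int|\nabla(\zeta Z^{p/2})|^2\leq C4^i\int_s^t\!\!\int\one_{P_i}Z^p+\Mart_t .
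\]
By the Gagliardo--Nirenberg inequality, $\|Z\|_{L^{p_{i+1}}(P_{i+1})}^p\leq C\sup_tY_t$. So \eqref{eq:Lenglart} yields
\[
\E\|Z\|_{L^{p_{i+1}}(P_{i+1})}\leq\frac{(C4^ip_i)^{1/p_i}}{1-1/p_i}\,\E\|Z\|_{L^{p_i}(P_i)} .
\]
The product of these factors is finite. Fatou's lemma and the continuity of $Z$ in $L^2$ give the claim.
\end{proof}

\begin{lemma}\label{l:growth}
For $\kappa,\eps\in(0,1)$ there is $\delta=\delta(N,\nu,M,\kappa,\eps)>0$ with the following property. Let $0\leq Z\leq1$ be a subsolution on $[s,\tau]\times\Ball_3$, where $\tau\leq s+1$, and suppose that $|\{Z(s)\leq1-\kappa\}\cap\Ball_1|\geq\kappa$ a.s. Then
\[
\P\Big(\sup_{[s+1/4,\tau]\times\Ball_1}Z>1-\delta\Big)\leq\eps .
\]
\end{lemma}

\begin{proof}
For $\Lambda\geq1$ put $U=\log\big(2/(1+e^{-\Lambda}-Z)\big)$. Then $0\leq U\leq\Lambda+1$, and the forcing of $U$ is at most $-\nu|\nabla U|^2$. Choose $\zeta\in C_c^\infty(\Ball_3)$ with $\one_{\Ball_2}\leq\zeta\leq1$ and $\int\zeta^2\leq|\Ball_2|+\kappa/2$. We have $U(s)\leq\log(2/\kappa)$ on a subset of $\Ball_1$ of measure at least $\kappa$. Testing with $\zeta^2$ therefore gives
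\[
\int\zeta^2U(t)+\frac\nu2\int_s^t\!\!\int\zeta^2|\nabla U|^2\leq\Big(|\Ball_2|-\frac\kappa2\Big)\Lambda+C+\Mart_t,
\]
where $C$ does not depend on $\Lambda$. The quadratic variation of $\Mart$ is at most $C\int_s^\tau\!\int\zeta^2|\nabla U|^2$. Hence
\[
\E\int_s^\tau\!\!\int\zeta^2|\nabla U|^2\leq C\Lambda,\qquad\E\sup_t|\Mart_t|\leq C\sqrt\Lambda .
\]
With $\kappa'=\kappa/(4|\Ball_2|)$, the mean of $U(t)$ over $\Ball_2$ is at most $(1-2\kappa')\Lambda+C(1+\sup_t|\Mart_t|)$.

The process $\tilde Z=\log\big(1+\exp(U-(1-2\kappa')\Lambda)\big)$ is a subsolution, and it lies between $(U-(1-2\kappa')\Lambda)_+$ and this quantity plus one. Poincar\'e's inequality gives $\E\|\tilde Z\|_{L^2((s,\tau)\times\Ball_2)}\leq C\sqrt\Lambda$. By Lemma \ref{l:sup}, outside an event of probability $C/\sqrt\Lambda$ we have $U\leq(1-\kappa')\Lambda$ on $[s+\frac14,\tau]\times\Ball_1$. This inequality implies $Z\leq1-e^{-\Lambda}$. It remains to take $\Lambda$ large.
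\end{proof}

\subsection{Proof of Theorem \ref{t:Holder}}
Dividing $V$ by $2M$ and enlarging $M$, we may assume $|V|\leq\frac12$. Let
\[
\gamma=N+5,\qquad K=13\gamma+5N,\qquad\mu(x)=\langle x\rangle^{-2K}.
\]
Fix $x_0\in\Ball_{3/4}$. For $r\leq\frac14$, $|\xi|\leq\frac12$ and an exponent $q$, define $\NN>0$ by
\[
\NN(t,r,\xi)^2=r^{-N}\int_{x_0+\Ball_1}|V(t,x)-\xi|^{2q}\,\mu\Big(\frac{x-x_0}r\Big)\dd x+r^{2K-N}.
\]
Note that $\NN$ is bounded by a constant which does not depend on $q$.

\begin{lemma}\label{l:step}
There are $\theta\in(0,\frac12]$, $q\geq4$ and $C$, depending only on $N,d,\nu,M$, with the following property. Let $t\geq0$ and $t+r^2\leq1$, and let $\xi$ be $\F_t$-measurable with $|\xi|\leq\frac12$. Then
\begin{equation}\label{eq:step1}
\E\sup_{[t+r^2/4,\,t+r^2]\times(x_0+\Ball_r)}|V-\xi|^q\leq C\,\E\,\NN(t,r,\xi).
\end{equation}
Moreover, with $t'=t+(1-\theta^2)r^2$, there is an $\F_{t'}$-measurable $\xi'$ with $|\xi'|\leq\frac12$ and
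\begin{equation}\label{eq:step2}
\E\,\NN(t',\theta r,\xi')\leq\theta^{\gamma-1}\,\E\,\NN(t,r,\xi).
\end{equation}
\end{lemma}

\begin{proof}
In this proof, constants $C$ depend neither on $\theta$ nor on $q$. Write $\NN=\NN(t,r,\xi)$ and replace $\P$ by the probability measure with density $\NN/\E\NN$. It then suffices to bound the expectations of the quantities in \eqref{eq:step1} and \eqref{eq:step2} divided by $\NN$.

We rescale parabolically so that $(t,x_0)$ becomes the origin and $r$ becomes $1$. Then $x_0+\Ball_1$ becomes $\Ball_R$ with $R=1/r\geq4$, and $t'$ becomes $t_1=1-\theta^2$. Put $\varrho=\NN^{1/q}$, $Y=(V-\xi)/\varrho$ and $Z=|Y|^q$. Then
\begin{equation}\label{eq:normal}
\int_{\Ball_R}\mu Z(0)^2+R^{N-2K}\varrho^{-2q}=1,\qquad Z\leq\varrho^{-q}.
\end{equation}
We take $q\geq\max\{4,2+2\lambda\}$ so large that $\varrho\leq2$. Since $|V-\xi|\leq1$, Lemma \ref{l:convex} with $F(y)=|y-\xi|^2$ and $\Phi(z)=z^{q/2}$ shows that $Z$ is a subsolution.

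\emph{Step 1: Moment bounds.} Let $\zeta=(\langle x\rangle^{-K}-\langle R\rangle^{-K})_+$. Testing the equation for $Z^2$ with $\zeta^2$ gives
\[
\dd\int\zeta^2Z^2\leq C\int|\nabla\zeta|^2Z^2\,\dd t+\dd\Mart .
\]
On $\Ball_R$ we have $|\nabla\zeta|^2\leq K^2\mu$ and $\mu\leq2\zeta^2+2R^{-2K}$. By \eqref{eq:normal}, Gronwall's lemma and Lemma \ref{l:sup},
\begin{equation}\label{eq:moments}
\sup_{t\leq1}\E\int_{\Ball_R}\mu Z(t)^2\leq C,\qquad\E\sup_{[1/4,1]\times\Ball_3}Z\leq C .
\end{equation}
The second bound proves \eqref{eq:step1}.

\emph{Step 2: The range shrinks with high probability.} Put
\[
\eps=\theta^{2\gamma+N},\qquad\ell=\eps^{-1/q},\qquad\varsigma=\frac{2(3\gamma+N)}q\log\frac1\theta .
\]
Given $\theta$, we take $q$ so large that $\ell\leq2$. Let $\Gamma=\{\sup_{\Ball_3}Z(\frac14)\leq1/\eps\}$ and
\[
\tau=t_1\wedge\inf\big\{t\geq\tfrac14:\textstyle\sup_{\Ball_3}Z(t)>1/\eps\big\}.
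\]
By \eqref{eq:moments}, the event $\Gamma\cap\{\tau=t_1\}$ has probability at least $1-C\eps$. On $\Gamma$, the process $\tilde Y=Y/\ell$ satisfies $|\tilde Y|\leq1$ on $[\frac14,\tau]\times\Ball_3$, and $|\beta|\leq4M|\nabla\tilde Y|$.

Fix a finite $\frac18$-net in the closed unit ball of $\R^d$. On $\Gamma$ we can choose an $\F_{1/4}$-measurable point $\eta$ of the net such that $|\tilde Y(\frac14)-\eta|\leq\frac18$ on a subset of $\Ball_1$ of measure at least $c(N,d)>0$. Off $\Gamma$ we put $\eta=0$. Choose a smooth $\chi$ with $\one_{\{|y|\leq1/8\}}\leq\chi\leq\one_{\{|y|\leq1/4\}}$, and $c_0>0$ with $c_0\nabla^2\chi\leq I$. Let
\[
F(y)=|y|^2-c_0\chi(y-\eta).
\]
By Lemma \ref{l:convex}, $\exp(\lambda(F(\tilde Y)-1))$ is a subsolution with values in $[0,1]$. At time $\frac14$ it is at most $e^{-\lambda c_0}$ on the subset just mentioned.

We apply Lemma \ref{l:growth} conditionally on $\Gamma$. It gives $\delta>0$, depending on $\eps$ but not on $q$, such that outside an event of probability $C\eps$ the values $y=\tilde Y(t_1,x)$, $x\in\Ball_1$, satisfy $|y|\leq1$ and $F(y)\leq1-\delta$. Enlarge $q$ so that $\varsigma\leq\delta/3$. There are two cases.
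\begin{itemize}
\item If $|y-\eta|>\frac14$, then $|y|\leq1-\frac\delta2$, and so $|y-\varsigma\eta|\leq1-\frac\varsigma2$.
\item If $|y-\eta|\leq\frac14$, then $|y-\varsigma\eta|\leq(1-\varsigma)|y|+\varsigma|y-\eta|\leq1-\frac\varsigma2$.
\end{itemize}
Since $\ell^q(1-\varsigma/2)^q\leq\eps^{-1}e^{-\varsigma q/2}=\theta^\gamma$, the event
\[
\mathcal G=\big\{|Y(t_1)-\ell\varsigma\eta|^q\leq\theta^\gamma\text{ a.e.\ on }\Ball_1\big\}\in\F_{t_1}
\]
has probability at least $1-C\eps$.

\emph{Step 3: The new centre.} Put $y_*=\one_{\mathcal G}\,\ell\varsigma\eta$, and let $\xi'$ be the projection of $\xi+\varrho y_*$ onto the closed ball of radius $\frac12$. The projection does not increase the distance to $V$. By \eqref{eq:normal},
\[
\frac{\NN(t',\theta r,\xi')}{\NN}\leq\Big(\theta^{-N}\int_{\Ball_R}|Y(t_1)-y_*|^{2q}\mu(x/\theta)\,\dd x\Big)^{1/2}+\theta^{K-N/2}.
\]
Let $X^2=\int_{\Ball_R}\mu Z(t_1)^2$, so that $\E X^2\leq C$ by \eqref{eq:moments}. We split the integral at $|x|=1$.

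The part over $\Ball_1$ contributes at most $C\theta^\gamma$ on $\mathcal G$. Off $\mathcal G$ we have $y_*=0$, and it contributes at most $\theta^{-N/2}X$. Its expectation is thus at most $C\theta^\gamma+C\theta^{-N/2}\sqrt\eps\leq C\theta^\gamma$.

For $|x|\geq1$ we have $\mu(x/\theta)\leq C\theta^{2K}\mu(x)$ and
\[
|Y-y_*|^q\leq(|Y|+2\varsigma)^q\leq e^{2\varsigma q}(1+Z)=\theta^{-12\gamma-4N}(1+Z).
\]
By the choice of $K$, this part contributes at most $C\theta^\gamma(1+X)$.

Altogether $\E[\NN(t',\theta r,\xi')/\NN]\leq C\theta^\gamma$. We first fix $\theta$ with $C\theta\leq1$, and then $q$ as required above. This proves \eqref{eq:step2}.
\end{proof}

We can now conclude. Fix $t_0\in[\frac14,1]$ and put $r_k=\theta^k/4$. Iterating \eqref{eq:step2} from $\xi_0=0$, we find centres $\xi_k$ such that $\E\,\NN(t_0-r_k^2,r_k,\xi_k)\leq Cr_k^{N+4}$. By \eqref{eq:step1}, every cylinder $P=[t_0-\rho^2,t_0]\times(x_0+\Ball_\rho)$ with $\rho\leq\frac18$ satisfies
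\[
\E(\osc_PV)^q\leq C\rho^{N+4}.
\]
For each dyadic $\rho\leq\frac18$, choose a family $\mathcal P_\rho$ of at most $C\rho^{-N-2}$ such cylinders so that any two points of $[\frac12,1]\times\Ball_{1/2}$ at parabolic distance at most $\rho/4$ lie in a common one. Then
\[
\E\sum_\rho\rho^{-1}\sum_{P\in\mathcal P_\rho}(\osc_PV)^q\leq C\sum_\rho\rho<\infty .
\]
Together with $|V|\leq\frac12$, this proves the theorem with $\alpha=1/q$. \qed

\begin{thebibliography}{99}

\bibitem{ASV} A.~Agresti, M.~Sauerbrey and M.~Veraar, \emph{A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise}, arXiv:2511.12692.

\bibitem{AVvar} A.~Agresti and M.~Veraar, \emph{The critical variational setting for stochastic evolution equations}, Probab. Theory Related Fields 188 (2024).

\bibitem{AVtorus} A.~Agresti and M.~Veraar, \emph{Stochastic maximal $L^p(L^q)$-regularity for second order systems with periodic boundary conditions}, Ann. Inst. Henri Poincar\'e Probab. Stat. 60 (2024).

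\bibitem{AVNS} A.~Agresti and M.~Veraar, \emph{Stochastic Navier--Stokes equations for turbulent flows in critical spaces}, Comm. Math. Phys. 405 (2024).

\bibitem{Ca} L.~Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. 35 (1982).

\bibitem{CV} L.~Caffarelli and A.~Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010).

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Sharp estimates for mean curvature flow of graphs}, J. Reine Angew. Math. 574 (2004).

\bibitem{DHR} N.~Dabrock, M.~Hofmanov\'a and M.~R\"oger, \emph{Existence of martingale solutions and large-time behavior for a stochastic mean curvature flow of graphs}, Probab. Theory Related Fields 179 (2021).

\bibitem{DG15} K.~Dareiotis and M.~Gerencs\'er, \emph{On the boundedness of solutions of SPDEs}, Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015).

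\bibitem{DG17} K.~Dareiotis and M.~Gerencs\'er, \emph{Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs}, J. Differential Equations 262 (2017).

\bibitem{DaGe} K.~Dareiotis and B.~Gess, \emph{Nonlinear diffusion equations with nonlinear gradient noise}, Electron. J. Probab. 25 (2020).

\bibitem{EH89} K.~Ecker and G.~Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989).

\bibitem{EH91} K.~Ecker and G.~Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991).

\bibitem{EvR} A.~Es-Sarhir and M.-K.~von Renesse, \emph{Ergodicity of stochastic curve shortening flow in the plane}, SIAM J. Math. Anal. 44 (2012).

\bibitem{GS} S.~Geiss and M.~Scheutzow, \emph{Sharpness of Lenglart's domination inequality and a sharp monotone version}, Electron. Commun. Probab. 26 (2021).

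\bibitem{HRvR} M.~Hofmanov\'a, M.~R\"oger and M.~von Renesse, \emph{Weak solutions for a stochastic mean curvature flow of two-dimensional graphs}, Probab. Theory Related Fields 168 (2017).

\bibitem{Hu} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984).

\bibitem{KO} K.~Kawasaki and T.~Ohta, \emph{Kinetic drumhead model of interface. I}, Progr. Theoret. Phys. 67 (1982).

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LS} P.-L.~Lions and P.~E.~Souganidis, \emph{Fully nonlinear stochastic partial differential equations}, C. R. Acad. Sci. Paris S\'er. I Math. 326 (1998).

\bibitem{MS} J.~H.~Michael and L.~M.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).

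\bibitem{WZ} Z.~Wu and A.~Zhang, \emph{Mean curvature flow with thermal fluctuations in dimensions two and higher}, arXiv:2611.13703.

\bibitem{XZ} W.~Xu and S.~Zhou, \emph{Generalised stochastic curvature flow in $d\geq2$, and sharp interface limit for the stochastic Allen--Cahn equation with nonlinear diffusion}, arXiv:2608.11695.

\end{thebibliography}

\end{document}
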